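\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The three-banana integral and a critical $L$-value]{A short proof of Broadhurst's formula for the three-banana integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broadhurst conjectured that the three-banana Feynman integral at $t=1$ equals $12\pi L(f,2)/\sqrt{15}$, where $f$ is a cusp form of weight $3$ and level $15$. Samart proved this, building on work of Bloch, Kerr and Vanhove, and Zhou later shortened the argument. We give a simpler proof, in which both sides are computed directly from one value of a weight $2$ Eisenstein series. It uses no gamma values, singular moduli, Eichler integrals or contour deformations.
\end{abstract}

\maketitle

\section{Introduction}

For $t<16$, the three-banana graph with unit masses in two dimensions has Feynman integral
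\[
I(t)=\int_{(0,\infty)^3}\frac{1}{(1+x_1+x_2+x_3)(1+x_1^{-1}+x_2^{-1}+x_3^{-1})-t}\,\frac{dx_1}{x_1}\frac{dx_2}{x_2}\frac{dx_3}{x_3}.
\]
Write $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$, and let
\[
f(\tau)=\eta^3(3\tau)\eta^3(5\tau)+\eta^3(\tau)\eta^3(15\tau),
\]
a cusp form of weight $3$ and level $15$. Broadhurst \cite{Bro} discovered the following identity numerically. Bloch, Kerr and Vanhove \cite{BKV} established it up to a rational factor, and Samart \cite{Sam} completed the proof.

\begin{theorem}\label{T:main}
We have
\[
I(1)=\frac{12\pi}{\sqrt{15}}\,L(f,2).
\]
\end{theorem}

Samart starts from the expression for $I(t)$ as an Eichler integral given in \cite{BKV}. He evaluates it at a CM point, and then obtains a multiple of $\Gamma(\frac1{15})\Gamma(\frac2{15})\Gamma(\frac4{15})\Gamma(\frac8{15})$ from formulas of Chowla--Selberg type. The shortest proof we know of is that of Zhou \cite[\S2.2]{Zh1}, who uses contour deformations to relate $I(1)$ to the density of a four-step random walk. He then quotes the value of this density from Borwein, Straub, Wan and Zudilin \cite{BSWZ}, where it is found from a modular parametrization and the Chowla--Selberg formula. Both routes reach the $L$-value through a separate gamma evaluation of $L(f,2)$ by Rogers, Wan and Zucker \cite[Thm.~5]{RWZ}, which relies on tables of singular values.

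None of these evaluations is needed. Let $G$ be the weight $2$ Eisenstein series on $\Gamma_0(3)$, and let $\tau_0=(3+\sqrt{-15})/6$. A single application of the Fricke involution gives
\begin{equation}\label{E:key}
G(\tau_0/2)=\frac{1+\sqrt{-15}}{2}\,G(\tau_0).
\end{equation}
Our main observation is that the real part of \eqref{E:key} shows that $\tau_0$ corresponds to $t=1$, while its imaginary part evaluates $L(f,2)$ in terms of $G(\tau_0)$. This is proved in Section~\ref{S:CM}. In Section~\ref{S:Bessel} we write $I(1)$ as a value of a solution of a \emph{homogeneous} differential equation. We solve that equation in Section~\ref{S:mod} and deduce the theorem in Section~\ref{S:main}.

Several ingredients come from earlier work. The solution $F$ in Section~\ref{S:Bessel} and its differential equation are due to Zhou \cite[\S5]{Zh1}, \cite[\S2.1]{Zh2}. The modular parametrization of the equation goes back to Verrill \cite{Ver} (see also \cite{CCL}), and Proposition~\ref{P:F} is the counterpart for $F$ of the random walk formula \cite[(4.16)]{BSWZ}. The Mellin transform computation in Lemma~\ref{L:CM} follows \cite[Thm.~4]{RWZ}. Other expressions for $L(f,2)$ as CM values of weight $2$ Eisenstein series were recently given by Arora, Mondal, Nakagawa and Tu \cite{AMNT}. We prove everything we need, assuming only textbook facts about Bessel functions \cite{Wat} and modular forms \cite{Zag}.

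\section{Special values of an Eisenstein series}\label{S:CM}

Let $\sigma(n)$ be the sum of the divisors of $n$, let $E_2(\tau)=1-24\sum_{n\ge1}\sigma(n)q^n$, and put
\begin{equation}\label{E:G}
G(\tau)=\frac{3E_2(3\tau)-E_2(\tau)}{2}=1+12\sum_{n\ge1}\sigma(n)(q^n-3q^{3n})=1+12\sum_{n\ge1}c(n)q^n.
\end{equation}
Here $c(n)>0$ is the sum of the divisors of $n$ that are prime to $3$. By the transformation law of $E_2$, the function $G$ is a modular form of weight $2$ on $\Gamma_0(3)$ and
\begin{equation}\label{E:Fricke}
G\left(-\frac1{3\tau}\right)=-3\tau^2G(\tau).
\end{equation}

\begin{lemma}\label{L:CM}
For $\tau_0=(3+\sqrt{-15})/6$ we have
\[
G(2\tau_0)=\frac54\,G(\tau_0)\qquad\text{and}\qquad L(f,2)=\frac{\pi^2}{9}\,G(\tau_0).
\]
\end{lemma}

\begin{proof}
Since $3\tau_0(\tau_0-1)=-2$, we have
\[
\frac{\tau_0}{2}=-\frac{1}{3(\tau_0-1)},\qquad -3(\tau_0-1)^2=\frac{1+\sqrt{-15}}2.
\]
Thus \eqref{E:key} is \eqref{E:Fricke} at $\tau=\tau_0-1$. Put $\rho=e^{-\pi\sqrt{15}/6}$. At $\tau_0$ we have $q=-\rho^2$, so $G(\tau_0)$ is real. At $\tau_0/2$ we have $q=i\rho$, so the even and odd powers of $q$ in \eqref{E:G} give the real and imaginary parts of $G(\tau_0/2)$.

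We have $c(2n)=3c(n)-2c(n/2)$, where $c(n/2)=0$ for odd $n$. The real part of \eqref{E:key} is therefore
\[
3G(\tau_0)-2G(2\tau_0)=\tfrac12G(\tau_0),
\]
which is the first assertion. Let $\chi$ be the nontrivial character modulo $4$, and put $S(x)=\sum_{n\ge1}\chi(n)\sigma(n)x^n$. The imaginary part of \eqref{E:key} is
\begin{equation}\label{E:imag}
12\bigl(S(\rho)+3S(\rho^3)\bigr)=\frac{\sqrt{15}}2\,G(\tau_0).
\end{equation}

Now $L(f,2)=4\pi^2\int_0^\infty f(iy)\,y\,dy$. Recall Jacobi's formula and the inversion formula
\[
\eta^3(iy)=\sum_{n\ge1}\chi(n)\,n\,e^{-\pi n^2y/4}=y^{-3/2}\eta^3(i/y),
\]
as well as $\int_0^\infty e^{-Ay-B/y}y^{-1/2}dy=\sqrt{\pi/A}\,e^{-2\sqrt{AB}}$ for $A,B>0$. For $r,s>0$, inverting the first factor below gives
\begin{align*}
\int_0^\infty\eta^3(iry)\eta^3(isy)\,y\,dy
&=r^{-3/2}\sum_{m,n\ge1}\chi(mn)\,mn\int_0^\infty e^{-\frac{\pi m^2}{4ry}-\frac{\pi sn^2y}{4}}\frac{dy}{\sqrt y}\\
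&=\frac{2}{r\sqrt{rs}}\sum_{m,n\ge1}\chi(mn)\,m\,e^{-\frac{\pi mn}{2}\sqrt{s/r}}
=\frac{2}{r\sqrt{rs}}\,S\bigl(e^{-\frac\pi2\sqrt{s/r}}\bigr).
\end{align*}
The interchange is valid because the last double series converges absolutely. Adding the cases $(r,s)=(3,5)$ and $(1,15)$ and using \eqref{E:imag}, we get
\[
L(f,2)=\frac{8\pi^2}{3\sqrt{15}}\bigl(S(\rho)+3S(\rho^3)\bigr)=\frac{\pi^2}{9}\,G(\tau_0).\qedhere
\]
\end{proof}

\section{Some identities concerning Bessel moments}\label{S:Bessel}

Put $\theta=x\,d/dx$. The modified Bessel functions, given by
\[
I_0(2\sqrt{ab})=\sum_{k\ge0}\frac{(ab)^k}{k!^2},\qquad
2K_0(2\sqrt{ab})=\int_0^\infty e^{-av-b/v}\,\frac{dv}{v},
\]
satisfy $\theta^2\phi=x^2\phi$. The function $K_0(x)+I_0(x)\log x$ is even and entire. As $x\to\infty$, all derivatives of $I_0$ are $O(e^x)$ and all derivatives of $K_0$ are $O(e^{-x})$. For $0<u<16$, define
\[
F(u)=\int_0^\infty\bigl(I_0(\sqrt u\,x)K_0(x)+4K_0(\sqrt u\,x)I_0(x)\bigr)K_0^3(x)\,x\,dx.
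\]
The integrand decays exponentially, locally uniformly in $u$, and we may differentiate under the integral sign. The two integral evaluations in the next proof are standard \cite{BBBG,BKV}.

\begin{lemma}\label{L:values}
We have $I(1)=\frac85F(1)$, and $F(u)\sim-\frac{\pi^2}{8}\log u$ as $u\to0^+$.
\end{lemma}

\begin{proof}
Let $n\in\{2,3\}$, $U=1+\sum_{j=1}^nx_j$ and $V=1+\sum_{j=1}^nx_j^{-1}$. Then
\[
\frac1{UV-1}=\sum_{k\ge0}(UV)^{-k-1}=\int_0^\infty\!\!\int_0^\infty I_0(2\sqrt{ab})\,e^{-aU-bV}\,da\,db.
\]
Integration against each $dx_j/x_j$ produces a factor $2K_0(2\sqrt{ab})$. Next substitute $a=xv/2$ and $b=x/(2v)$, so that $da\,db=\frac12x\,dx\,dv/v$, and integrate over $v$. All terms are positive, and we obtain
\[
\int_{(0,\infty)^n}\frac1{UV-1}\prod_{j=1}^n\frac{dx_j}{x_j}=2^n\int_0^\infty I_0(x)K_0^{n+1}(x)\,x\,dx.
\]
The case $n=3$ gives $I(1)=\frac85F(1)$. The case $n=2$ gives
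\[
4\int_0^\infty I_0(x)K_0^3(x)\,x\,dx=\int_0^\infty\!\!\int_0^\infty\frac{dx_2\,dx_1}{(1+x_1)(1+x_2)(x_1+x_2)}
=\int_0^\infty\frac{\log x_1}{x_1^2-1}\,dx_1=\frac{\pi^2}{4}.
\]
As $u\to0^+$, the first summand of $F(u)$ stays bounded, and $K_0(\sqrt u\,x)/\log u\to-\frac12$ for each $x$. Since $K_0(z)=O(1+|\log z|)$ on $(0,\infty)$, dominated convergence gives $F(u)/\log u\to-\pi^2/8$.
\end{proof}

\begin{lemma}\label{L:ODE}
Put $X=-u/64$, $\Theta=u\,d/du=X\,d/dX$ and
\[
\mathcal L=\Theta^3+2X(2\Theta+1)(5\Theta^2+5\Theta+2)+64X^2(\Theta+1)^3.
\]
Then $\mathcal LF=0$ for $0<u<16$.
\end{lemma}

\begin{proof}
Suppose that $\theta^2\phi=x^2\phi$. As in \cite{BS}, put $w_k=\frac{4!}{(4-k)!}\phi^{4-k}(\theta\phi)^k$ for $0\le k\le4$, and $w_5=0$. Then $w_{k+1}=\theta w_k-k(5-k)x^2w_{k-1}$. Starting from $w_0=w=\phi^4$, the equation $w_5=0$ becomes
\begin{equation}\label{E:sym}
\theta^5w-4x^2P(\theta)w+64x^4(\theta+2)w=0,\qquad P(\theta)=(\theta+1)(5\theta^2+10\theta+8).
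\end{equation}
Taking $\phi=K_0+\varepsilon I_0$ shows that $w=K_0^4$ and $w=I_0K_0^3$ both satisfy \eqref{E:sym}.

Let $(g,w)$ be either $(I_0(\sqrt u\,x),K_0^4(x))$ or $(K_0(\sqrt u\,x),I_0(x)K_0^3(x))$, and put $M(u)=\int_0^\infty gw\,x\,dx$. Multiply \eqref{E:sym} by $g\,dx/x$ and integrate by parts. The boundary terms at infinity vanish because $u<16$. At $0$, every boundary term containing a factor $x^2$ vanishes, and this includes those containing $\theta^jg$ with $j\ge2$, since $\theta^2g=ux^2g$. Using $P(-\theta-2)=-P(\theta)$, we find
\[
\beta:=\lim_{x\to0}\bigl(g\,\theta^4w-\theta g\,\theta^3w\bigr)
=-\int_0^\infty w\,\bigl(\theta^5g-4x^2P(\theta)g+64x^4(\theta+2)g\bigr)\frac{dx}{x}.
\]
Now $\theta^5g=ux^2(\theta+2)^3g$ and $x^2(\theta+2)g=u^{-1}\theta^3g$. Also $\theta^jg=(2\Theta)^jg$, because $g$ depends only on $ux^2$. Hence
\[
\beta=-\bigl(u(2\Theta+2)^3-4P(2\Theta)+64u^{-1}(2\Theta)^3\bigr)M=\frac8X\,\mathcal LM.
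\]
For the first pair, $g\to1$, $\theta^4w\to24$ and $\theta g\,\theta^3w\to0$, so $\beta=24$. For the second, $g\,\theta^4w\to0$, $\theta g\to-1$ and $\theta^3w\to-6$, so $\beta=-6$. Therefore $8\mathcal LF=(24-4\cdot6)X=0$.
\end{proof}

\section{A modular formula for $F$}\label{S:mod}

Let $D=q\,d/dq$, and define two modular forms of weight $2$ on $\Gamma_0(6)$ by
\begin{align*}
Z&=\tfrac13\bigl(4G(2\tau)-G(\tau)\bigr)=1-4q+4q^2-4q^3+20q^4+\cdots,\\
Q&=\tfrac1{12}\bigl(G(\tau)-G(2\tau)\bigr)=q+2q^2+q^3+4q^4+6q^5+\cdots.
\end{align*}
The Atkin--Lehner involution $W\tau=(3\tau-2)/(6\tau-3)$ of $\Gamma_0(6)$ satisfies
\[
W\tau=\begin{pmatrix}2&1\\3&2\end{pmatrix}\Bigl(-\frac1{3\tau}\Bigr),\qquad 2W\tau=1-\frac1{3(2\tau-1)}.
\]
By \eqref{E:Fricke}, it follows that
\begin{equation}\label{E:W}
h(W\tau)=-3(2\tau-1)^2h(\tau)
\end{equation}
for $h(\tau)=G(\tau)$ and $h(\tau)=G(2\tau)$, and hence for $h=Z$ and $h=Q$. In terms of the slash operator, $Z|W=-Z$ and $Q|W=-Q$.

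\begin{lemma}\label{L:RC}
We have
\begin{align}
(Z\,DQ-Q\,DZ)^2&=Z^2Q^2(Z+4Q)(Z+16Q),\label{E:RC1}\\
3(DZ)^2-2Z\,D^2Z&=8Z^2Q(Z+8Q).\label{E:RC2}
\end{align}
\end{lemma}

\begin{proof}
The expressions $Z\,DQ-Q\,DZ$ and $3(DZ)^2-2Z\,D^2Z$ are multiples of the Rankin--Cohen brackets $[Z,Q]_1$ and $[Z,Z]_2$, and these brackets commute with the slash operator. Thus both sides of \eqref{E:RC1} and of \eqref{E:RC2} are $W$-invariant modular forms on $\Gamma_0(6)$, of weights $12$ and $8$ respectively.

By the valence formula, a nonzero form of weight $k$ on $\Gamma_0(6)$ has exactly $k$ zeros. If it is $W$-invariant, it has the same order at the inequivalent cusps $\infty$ and $W\infty=1/2$, so this order is at most $k/2$. It therefore suffices to compare expansions through $q^6$ and $q^4$ respectively. From the displayed coefficients of $Z$ and $Q$, both sides of \eqref{E:RC1} equal
\[
q^2+8q^3-2q^4-40q^5+77q^6+O(q^7),
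\]
and both sides of \eqref{E:RC2} equal $8q-16q^2+40q^3-608q^4+O(q^5)$.
\end{proof}

\begin{proposition}\label{P:F}
Let $\tau=\frac12+iy$ with $y>0$. Then $Z(\tau)>0$, the number $u=-64Q(\tau)/Z(\tau)$ lies in $(0,16)$, and
\[
F(u)=\frac{\pi^3}{4}\,y\,Z(\tau).
\]
\end{proposition}

\begin{proof}
Put $X=Q/Z$. By \eqref{E:RC1},
\begin{equation}\label{E:DX}
(DX/X)^2=(Z+4Q)(Z+16Q).
\end{equation}
So $DX/X$ is holomorphic, and $X$ has no zeros or poles in the upper half-plane. On the line $\tau=\frac12+iy$, the functions $Z$ and $X$ are real and $Z(1+4X)=G(2iy)>0$. Hence $Z$, $X$ and $1+4X$ have constant signs there. Letting $y\to\infty$, we see that $Z>0$ and $-\frac14<X<0$. Thus $0<u<16$, and $\Phi(y)=F(u)$ is smooth for all $y>0$.

On this line $D=-\frac1{2\pi}\,d/dy$. Put $\partial=Z^{-1}D$ and $\ell=\partial Z/Z$. The product rule gives
\begin{equation}\label{E:Bol}
Z^{-2}D^3(\Phi/Z)=(\partial+\ell)\,\partial\,(\partial-\ell)\Phi=\partial^3\Phi+2R\,\partial\Phi+(\partial R)\Phi,
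\end{equation}
where, by \eqref{E:RC2},
\[
R=-\partial\ell-\frac{\ell^2}{2}=\frac{3(DZ)^2-2Z\,D^2Z}{2Z^4}=4X+32X^2.
\]
Put $\delta=\partial X/X$, so that $\partial=\delta\Theta$ on functions of $X$. By \eqref{E:DX}, we have $\delta^2=1+20X+64X^2$. As $\delta$ is analytic and not identically zero, this implies $\partial\delta=10X+64X^2$. Consequently
\[
\partial^3\Phi=\delta\bigl((1+20X+64X^2)\Theta^3+(30X+192X^2)\Theta^2+(10X+128X^2)\Theta\bigr)F.
\]
The other two terms in \eqref{E:Bol} contribute $\delta\bigl((8X+64X^2)\Theta+4X+64X^2\bigr)F$. The total is $\delta\,\mathcal LF$, which vanishes by Lemma~\ref{L:ODE}. Hence
\[
\Phi(y)=(c_0+c_1y+c_2y^2)\,Z(\tfrac12+iy)\qquad(y>0)
\]
for some constants $c_0,c_1,c_2$.

As $y\to\infty$, we have $Z\to1$ and $u\sim64e^{-2\pi y}$. Lemma~\ref{L:values} then gives $\Phi(y)\sim\pi^3y/4$, so $c_2=0$ and $c_1=\pi^3/4$. Finally, $W$ acts on the line by $y\mapsto1/(12y)$. By \eqref{E:W}, it fixes $u$, and hence $\Phi$, while it multiplies $Z$ by $12y^2$. Therefore $c_0+c_1y=12c_0y^2+c_1y$ for all $y>0$, which forces $c_0=0$.
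\end{proof}

\section{Proof of the main theorem}\label{S:main}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first identity of Lemma~\ref{L:CM} gives
\[
Z(\tau_0)=\tfrac43G(\tau_0),\qquad Q(\tau_0)=-\tfrac1{48}G(\tau_0).
\]
So in Proposition~\ref{P:F} the point $\tau_0$ corresponds to $y=\sqrt{15}/6$ and $u=1$. By Lemma~\ref{L:values} and the second identity of Lemma~\ref{L:CM},
\[
I(1)=\frac85F(1)=\frac85\cdot\frac{\pi^3}{4}\cdot\frac{\sqrt{15}}{6}\cdot\frac43\,G(\tau_0)
=\frac{12\pi}{\sqrt{15}}\cdot\frac{\pi^2}{9}\,G(\tau_0)=\frac{12\pi}{\sqrt{15}}\,L(f,2).\qedhere
\]
\end{proof}

\section{Final remarks}

As a numerical check, the first few terms of \eqref{E:G} give $G(\tau_0)\approx0.80288$. This yields $L(f,2)\approx0.88046$ and $I(1)\approx8.5703$, in agreement with the value tabulated in \cite[\S2.3]{BKV}.

The argument also shows why $t=1$ is special. The two moments that make up $F$ coincide at $u=1$, and their inhomogeneous terms cancel for every $u$. This is what removes the Eichler integral from the problem. The companion identities for $I(-32)$, $I(-2)$, $I(4)$ and $I(16)$ in \cite[Thm.~2]{Sam} do not arise from this coincidence, and we have not treated them here.

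\end{document}
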